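\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\Lm}{Lm}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lev}{lev}

\begin{document}

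\title{Normal forms and embeddings for transseries with arbitrary leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify logarithmic transseries of any depth up to conjugacy, allowing logarithms in the leading term, and we show that each of them is the time-one map of a unique vector field of the same depth. We then determine all conjugacy classes and centralizers in the group of positive infinite logarithmic-exponential transseries. The classes of exponentiality $p\geq1$ correspond to the cyclic words of length $p$ in an explicit alphabet.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Description of the problem and motivation}

Two basic questions about a formal map in one variable are to find a canonical representative of its conjugacy class, and to realize it as the time-one map of a vector field. Motivated by return maps of polycycles, Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} studied them in the algebra $\mathcal L$ of well-ordered series in the monomials $z^\alpha\bl^n$, where $\bl=-1/\log z$, $\alpha>0$ and $n\in\Z$. Their results require the hypothesis
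\begin{equation}\tag{$H$}
f=\lambda z^\alpha+\text{higher order terms},\qquad\lambda>0 .
\end{equation}
Under $(H)$ they obtain a finite normal form and an embedding in a flow. They obtain a vector field for this flow only when $\alpha=1$.

The normal forms were extended to series with iterated logarithms by Peran, Resman, Rolin and Servi \cite{PRRS} and by Peran \cite{P1,P2}, still under $(H)$. Bagayoko \cite{B1} treats conjugacy of series tangent to the identity in a wide class of differential fields.

The natural setting for the two questions is the group $\PP$ of all positive infinite logarithmic-exponential transseries \cite{DMM}. Each $f\in\PP$ has an integer \emph{exponentiality} $\ex(f)$, which counts exponentials minus logarithms in its growth. Edgar \cite{E2} proved that a series $f\neq x$ of exponentiality $0$ is conjugate in $\PP$ to $x\pm1$, and so has real iterates. This does not classify logarithmic series among themselves, since it identifies, for instance, $x^2$ and $x+1$. For nonzero exponentiality, conjugacy has been studied in much larger groups, by \'Ecalle \cite{Ec} and by Bagayoko \cite{B2}. The latter shows that in a group of hyperseries all $f>x$ are conjugate. We know of no earlier classification in $\PP$ itself.

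In this paper we remove $(H)$ at every depth, we construct the missing vector fields, and we complete the classification in $\PP$.

\subsection{Overview of the results}

We work at $+\infty$. A series $f(z)$ at the origin corresponds to $1/f(1/x)$. Put $\ell_0=x$ and $\ell_{i+1}=\log\ell_i$. We write $u\preceq v$ if $|u|\le c|v|$ for some real $c$, and use $\prec$, $\asymp$, $\sim$, $O$, $o$ accordingly. For $k\ge1$, let $\K_k$ be the Hahn field of real series in the monomials $\ell_0^{r_0}\cdots\ell_k^{r_k}$, $r_i\in\R$. Put
\begin{align*}
\G_k&=\{f\in\K_k:\ f\sim\lambda x^\alpha\ell_1^{r_1}\cdots\ell_{k-1}^{r_{k-1}},\ \lambda,\alpha>0,\ r_i\in\R\},\\
\Lambda_k&=\R\ell_1+\cdots+\R\ell_k+\{u\in\K_k:u\preceq1\}.
\end{align*}
We call $\alpha$ the \emph{exponent} of $f$. The set $\G_k$ is a group under composition (Lemma \ref{rigid}). Every logarithmic transseries with positive leading coefficient and positive exponent lies in some $\G_k$, and the positive elements of $\mathcal L$ lie in $\G_2$. Real exponents and an extra logarithm are unavoidable once $(H)$ is dropped: $\ell_1\circ(x\ell_1)=\ell_1+\ell_2$, and the half-iterate of $x\ell_1$ begins with $x\ell_1^{1/2}$.

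\begin{thmA}
Every $f\in\G_k$ is conjugate in $\G_k$ to exactly one element of an explicit list of normal forms. Two elements of $\G_k$ which are conjugate in some $\G_m$ are already conjugate in $\G_{k+1}$.
\end{thmA}

The list is given in Section \ref{secA}. For the elements of $\mathcal L$ excluded by $(H)$, a single term suffices.

\begin{cor*}
Let $f\in\mathcal L$ have leading term $\lambda z^\alpha\bl^n$, with $\lambda>0$ and $n\neq0$, and let $\kappa$ be the sign of $n$. Then $f$ is conjugate in $\G_2$ to
\[
z^\alpha\quad\text{if }\alpha\ne1,\qquad\qquad \mu z\bl^{\kappa},\ \ \mu=\lambda^{1/|n|}|n|^{-\kappa},\quad\text{if }\alpha=1 .
\]
These normal forms are pairwise non-conjugate in every $\G_k$, $k\ge2$.
\end{cor*}

In the strongly hyperbolic case the exponents of a flow move with time, so it cannot be differentiated coefficientwise as in \cite{MRRZ}. We use the integrated form of $\dot x=\xi(x)$ instead.

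\begin{defn}\label{flow}
Let $\xi\neq0$ be a transseries such that a primitive $A$ of $1/\xi$ is infinite. The \emph{flow} of $\xi\frac{d}{dx}$ is the one-parameter group $(f_t)_{t\in\R}$ in $\PP$ defined by $A\circ f_t=A+t$. The flow of the zero field is $f_t=x$.
\end{defn}

The same equation defines $f_t$ for every bounded transseries $t$. Taylor's formula \cite[\S6]{DMM} then gives $(f_{t+s}-f_t)/s\to\xi\circ f_t$ as $s\to0$ in the order topology.

\begin{thmB}
The flow of every $\xi\in x\Lambda_k$ lies in $\G_k$, and the time-one map is a bijection from $x\Lambda_k$ onto $\G_k$. For $f\in\G_k\setminus\{x\}$, the centralizer of $f$ in $\PP$ is exactly the flow through $f$.
\end{thmB}

For example, $x^\alpha$ is the time-one map of $(\log\alpha)\,x\log x\,\frac d{dx}$, as the last example of \cite[\S5.5]{MRRZ} suggests.

Our last theorem makes no restriction on $f$. Let $\mathcal I$ be the space of transseries all of whose monomials $\m$ are infinitesimal with $\ex(1/\m)=1$. The monomials $xe^{-x}$, $e^{-\sqrt x}$, $e^{-x^2}$ qualify, while $x^{-1}$ and $e^{-e^x}$ do not. Define the \emph{alphabet}
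\[
\mathcal E=\{e^x(1+\varepsilon):\varepsilon\in\mathcal I\}.
\]

\begin{thmC}
Let $f\in\PP$ have exponentiality $p\ge1$.
\begin{enumerate}
\item $f$ is conjugate in $\PP$ to $E_1\circ\cdots\circ E_p$ for some $E_1,\dots,E_p\in\mathcal E$.
\item Two such compositions are conjugate if and only if the words $(E_1,\dots,E_p)$ differ by a cyclic permutation.
\item Let $d$ be the least period of the cyclic word. The centralizer of $E_1\circ\cdots\circ E_p$ is the infinite cyclic group generated by $E_1\circ\cdots\circ E_d$. In particular, $f$ has an $n$-th compositional root if and only if $n$ divides $p/d$, and the root is then unique.
\end{enumerate}
\end{thmC}

For $p\le-1$ one applies the theorem to $f^{-1}$. For $p=0$ the classes are those of $x$, $x+1$ and $x-1$, by Edgar's theorem. Thus all conjugacy classes of $\PP$ are determined. The statement resembles the description of plane polynomial automorphisms by words in H\'enon maps \cite{FM}.

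Theorems A and B rest on Edgar's solution of Abel's equation, which we locate by a truncation argument in place of a transfinite algorithm. Theorem C rests on the fact that truncating at a given level of growth respects composition. We work throughout with well-ordered supports and do not treat series of finite type, for which Theorem A would be false (Example \ref{finite}).

\section{Transseries and the structures of $\K_k$ and $\G_k$}

Let $\T$ be the ordered exponential field of logarithmic-exponential series and $\M$ its group of monomials. We write $\Lm(u)$ and $\Lt(u)$ for the leading monomial and leading term of $u$. A series is \emph{purely infinite} if all its monomials are $\succ1$. We put $\PP=\{f\in\T:f>\R\}$, and $\exp_n$ is the $n$-th iterate of $\exp$. For elements of $\PP$ viewed as maps, $f^{-1}$ is the compositional inverse.

We use the following results. For (T1)--(T3) see \cite{DMM} or \cite[Appendix A]{ADH}.

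\begin{enumerate}
\item[(T1)] $\T$ is a directed union of Hahn fields. Its monomials are the $e^L$ with $L$ purely infinite. We have $\M=\bigcup_h\M^{(h)}$, where $\M^{(0)}=\{\ell_0,\ell_1,\dots\}$, and $\M^{(h+1)}$ consists of $\M^{(h)}$ and the monomials $e^L$ with $L$ supported in $\M^{(h)}$. The support of each series lies between $1/\exp_n$ and $\exp_n$ for some $n$.
\item[(T2)] The derivation is surjective, has kernel $\R$, commutes with infinite sums, and is positive on $\PP$. For nonzero $u,v\not\asymp1$, each of the relations $\prec,\preceq,\sim$ holds for $u,v$ if and only if it holds for $u',v'$.
\item[(T3)] $\PP$ is a group under composition. For $g\in\PP$, the map $u\mapsto u\circ g$ is an ordered field automorphism of $\T$ which fixes $\R$ and commutes with $\exp$ and with infinite sums. For $g=\exp$ it permutes $\M$.
\item[(T4)] If $u'>0$, then $g\mapsto u\circ g$ is strictly increasing on $\PP$ (\cite[Prop.~4.9]{E1}, \cite[Theorem A]{M}).
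\item[(T5)] For $f\in\PP$ there is an integer $\ex(f)$ such that $\ell_n\circ f\sim\ell_{n-\ex(f)}$ for all large $n$ \cite[Prop.~4.5]{E1}.
\item[(T6)] If $\ex(f)=0$ and $f>x$, there is $A\in\PP$ with $A\circ f=A+1$ \cite[Theorem 4.4]{E2}.
\end{enumerate}

It follows from (T5) that $\ex\colon\PP\to\Z$ is a nondecreasing homomorphism and that $\ex(f)$ depends only on $\Lm(f)$. Let $\PP_0$ be its kernel.

Let $f\in\PP_0\setminus\{x\}$. Applying (T6) to $f$ or $f^{-1}$, we get an infinite series $A_f$ with $A_f\circ f=A_f+1$. We call it an \emph{Abel series} of $f$; it is the formal Fatou coordinate, constructed for parabolic Dulac series in \cite{MRRZ2}. By (T4), it is unique up to an additive constant, and it determines $f$. Consequently
\begin{equation}\label{conj}
g=\varphi^{-1}\circ f\circ\varphi\iff A_g-A_f\circ\varphi\in\R .
\end{equation}
Note also that if $A$ is infinite and $B\sim A$, then $\varphi=|A|^{-1}\circ|B|$ is the unique element of $\PP$ with $A\circ\varphi=B$.

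We put
\[
\F_k=\K_k\oplus\R\ell_{k+1},\qquad \Lambda_k^1=\{b\in\Lambda_k:b\prec\ell_1\},\qquad \G_k^1=\{xe^b:b\in\Lambda_k^1\}.
\]
The coefficient of $\ell_{k+1}$ in $A\in\F_k$ is its \emph{residue}. The elements of $\G_k$ are the $e^\Psi$ with $\Psi\in\Lambda_k$ and $\Psi\sim\alpha\ell_1$, $\alpha>0$. Those of exponent $1$ form $\G_k^1$.

We will use the following \emph{truncation principle}. Let $\mathcal H$ be $\K_k$ or $\F_k$, and let $u\in\T\setminus\mathcal H$. Let $u_0$ be the sum of the terms of $u$ preceding its first term outside $\mathcal H$. Then $u_0\in\mathcal H$ and $\Lt(u-u_0)\notin\mathcal H$. In particular $u-u_0\not\asymp1$.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $f\in\G_k$ and $A\in\F_k$, then $A\circ f-A\in\K_k$. The set $\G_k$ is closed under composition, and the exponent is multiplicative.
\item Let $0\le j\le k+1$ and let $\m$ be a monomial in $\ell_j,\dots,\ell_k$ (so $\m=1$ if $j=k+1$). There is a nonconstant term $v\in\F_k$, involving only $\ell_j,\dots,\ell_{k+1}$, with $v'\sim\m\ell_j'$.
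\item $\F_k=\{u\in\T:u'\in\K_k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\ell_1\circ f=\alpha\ell_1(1+\varepsilon)\in\Lambda_k$, with $\varepsilon\prec1$ in $\K_k$. Hence $\ell_2\circ f-\ell_2=\log\alpha+\log(1+\varepsilon)$. Further,
\[
\ell_{i+1}\circ f-\ell_{i+1}=\log\bigl(1+(\ell_i\circ f-\ell_i)/\ell_i\bigr).
\]
So $\ell_i\circ f-\ell_i$ is a bounded element of $\K_k$ for $2\le i\le k+1$, and it is infinitesimal for $i\ge3$. Since $\K_k$ contains the real powers of its positive elements, (T3) gives $\K_k\circ f\subseteq\K_k$ and $\Lambda_k\circ f\subseteq\Lambda_k$. The assertions follow.

(2) Write $\m=\ell_j^{r_j}\cdots\ell_k^{r_k}$. If every $r_i$ equals $-1$, take $v=\ell_{k+1}$. Otherwise let $i$ be the least index with $r_i\neq-1$, and take $v=\ell_i^{r_i+1}\ell_{i+1}^{r_{i+1}}\cdots\ell_k^{r_k}/(r_i+1)$.

(3) Clearly $\F_k'\subseteq\K_k$. Suppose $u'\in\K_k$ and $u\notin\F_k$, and truncate $u$ to $u_0\in\F_k$. By (2), $(u-u_0)'\sim v'$ for a nonconstant term $v\in\F_k$. By (T2), $\Lt(u-u_0)=v$, a contradiction.
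\end{proof}

\section{Abel series in search of normal forms}

By \eqref{conj}, we must describe the orbits of Abel series under right composition, and then locate the Abel series of the elements of $\G_k$.

\subsection{The effect of a change of variables}

The first lemma is a variant of estimates in \cite{M}.

\begin{lem}\label{incr}
Let $\varphi\ne\psi$ in $\PP$, and put $\Delta u=u\circ\varphi-u\circ\psi$.
\begin{enumerate}
\item Each of the relations $\prec,\preceq,\sim$ holds for $\Delta u,\Delta v$ if and only if it holds for $u',v'$.
\item Suppose that $\ell_j\circ\varphi\sim\ell_j\circ\psi\sim\ell_j$, and that $\Lm(u'/\ell_j')$ is a monomial in $\ell_j,\dots,\ell_k$. Then $\Delta u\sim(u'/\ell_j')\,\Delta\ell_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\varphi>\psi$. By (T4), $\Delta w$ and $w'$ have the same sign for every $w$. Applying this to the real linear combinations of $u$ and $v$ gives (1).

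For (2), part (1) and Lemma \ref{basic}(2) let us assume that $u=\ell_i^r\cdots$ is a monomial with $i\ge j$ and $r\neq0$. For $s\ge j$ we have $\ell_s\circ\varphi\sim\ell_s\circ\psi\sim\ell_s$, and so
\[
\Delta\ell_{s+1}=\log\bigl(1+\Delta\ell_s/(\ell_s\circ\psi)\bigr)\sim\Delta\ell_s/\ell_s\prec1 .
\]
Hence $\Delta\log u\sim r\Delta\ell_{i+1}\sim r(\ell_{i+1}'/\ell_j')\Delta\ell_j$ is infinitesimal. Therefore $\Delta u\sim(u\circ\psi)\Delta\log u$. We conclude using $u\circ\psi\sim u$ and $u'\sim ru\ell_{i+1}'$.
\end{proof}

\begin{lem}\label{rigid}
Let $A\in\F_k$ be nonconstant and let $\varphi\in\PP$, $\varphi\sim x$. If $A\circ\varphi-A\in\K_k$, then $\varphi\in\G_k$. Moreover, $\G_k$ is a group.
\end{lem}

\begin{proof}
Suppose $\varphi\notin\K_k$ and truncate it to $\varphi_0\in\K_k$. Then $\varphi_0\sim x$, so $\varphi_0\in\G_k$. By Lemma \ref{incr}(2) with $j=0$,
\[
A\circ\varphi-A\circ\varphi_0\sim A'\,(\varphi-\varphi_0).
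\]
The left side lies in $\K_k$ by Lemma \ref{basic}(1), and so does $A'$. Thus $\Lt(\varphi-\varphi_0)\in\K_k$, a contradiction.

Now let $f\in\G_k$, $f\sim\lambda x^\alpha\m$, with $\m$ a monomial in $\ell_1,\dots,\ell_{k-1}$. For a suitable $c>0$, the term $h=c(x/\m)^{1/\alpha}\in\G_k$ satisfies $g:=f\circ h\sim x$. The first part, with $A=g$ and $\varphi=g^{-1}$, gives $g^{-1}\in\G_k$. So $f^{-1}=h\circ g^{-1}\in\G_k$.
\end{proof}

We say that $A\in\F_k$ is of \emph{power type} if the exponent of $x$ in $\Lm(A)$ is positive. In that case $xA'\asymp A$. We say that $A$ is of \emph{logarithmic type} if $\Lm(A)=\ell_1^r\ell_2^{r_2}\cdots\ell_k^{r_k}$ with $r>0$. In that case $xA'\asymp A/\ell_1$. Both types are preserved by $\G_k$. The next proposition says that the relevant orbits are affine spaces.

\begin{prop}\label{orbit}
Let $A\in\F_k$ be infinite.
\begin{enumerate}
\item $\{A\circ\varphi:\varphi\in\G_k,\ \varphi\sim x\}=A+\{u\in\K_k:u\prec xA'\}$.
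\item If $A$ is of logarithmic type, then $\{A\circ\varphi:\varphi\in\G_k^1\}=A+xA'\Lambda_k^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The inclusion $\subseteq$ follows from Lemmas \ref{basic}(1) and \ref{incr}(2). Conversely, assume $A>0$, and let $u\in\K_k$, $0\neq u\prec xA'$. Since $xA'\preceq A$, there is $\varphi\in\PP$ with $A\circ\varphi=A+u$. Put $\psi_\pm=x\pm2|u|/A'$. Then $\psi_\pm\sim x$, and $A\circ\psi_\pm-A\sim\pm2|u|$ by Lemma \ref{incr}(2). By (T4), $\psi_-<\varphi<\psi_+$. So $\varphi\sim x$, and Lemma \ref{rigid} applies.

(2) Let $b\in\Lambda_k^1$, so that $b\preceq\ell_2$. Put $\varphi=xe^b$, $\eta=b/\ell_1$ and $\Delta u=u\circ\varphi-u$. We claim that
\begin{equation}\label{second}
\Delta A=xA'b+o(xA').
\end{equation}
We have $\Delta\ell_1=b$ and $\Delta\ell_{i+1}=\log(1+\Delta\ell_i/\ell_i)$. By induction, $\Delta\ell_i=x\ell_i'b+O(\eta^2)=O(\eta)$ for $i\ge2$. If $\m$ is a monomial in $\ell_1,\dots,\ell_{k+1}$, then $\log\m$ is a linear combination of such $\ell_i$. Exponentiating $\Delta\log\m$, we get
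\[
\Delta\m=x\m'b+O(\m\eta^2).
\]
Write $A=A_0+A_1$, where $A_0$ collects the terms free of $x$. Summing over $A_0$ gives $\Delta A_0=xA_0'b+O(A\eta^2)$, and $A\eta^2\asymp xA'b^2/\ell_1\prec xA'$. The series $A_1$, $A_1\circ\varphi$ and $xA_1'b$ are $\prec x^{-c}$ for some $c>0$, hence $\prec xA'$. This proves \eqref{second}.

Since $\Delta A\in\K_k$, \eqref{second} gives the inclusion $\subseteq$. It also shows that $A+xA'b$ differs from $B=A\circ\varphi$ by an element of $\K_k$ which is $\prec xA'\asymp xB'$. Part (1), applied to $B$, gives the other inclusion.
\end{proof}

\subsection{The Abel series of an element of $\G_k$}

\begin{prop}\label{abel}
Let $f\in\G_k\setminus\{x\}$ have exponent $\alpha$. Then $A_f\in\F_k$, and $\xi_f:=1/A_f'\in\K_k$ satisfies
\[
\xi_f\sim\begin{cases}f-x&\text{if }f\sim x,\\ x\log(f/x)&\text{if }\alpha=1,\ f\not\sim x,\\ (\log\alpha)\,x\ell_1&\text{if }\alpha\ne1.\end{cases}
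\]
\end{prop}

\begin{proof}
Put $\Delta u=u\circ f-u$, and let $j$ be least with $\ell_j\circ f\sim\ell_j$. Thus $j=0,1,2$ in the three cases, and $\Delta\ell_j$ is respectively $f-x$, $\log(f/x)\succeq1$ and $\log\alpha+o(1)$. In each case $\Lm(\Delta\ell_j)$ is a monomial in $\ell_j,\dots,\ell_k$.

Let $w\in\K_k\setminus\{0\}$ be such that $\Lm(w)$ is a monomial in $\ell_j,\dots,\ell_k$. Lemma \ref{basic}(2) gives a nonconstant term $v\in\F_k$ with $v'\sim w\ell_j'/\Delta\ell_j$, and $\Delta v\sim w$ by Lemma \ref{incr}(2). For $w=1=\Delta A_f$, Lemma \ref{incr}(1) gives $A_f'\sim\ell_j'/\Delta\ell_j$. This is the stated estimate.

To prove that $A_f\in\F_k$ we may assume $f>x$, since $-A_f$ is an Abel series of $f^{-1}$. We claim that for every nonzero $w\preceq1$ in $\K_k$ there is a nonconstant term $v\in\F_k$ with $\Delta v\sim w$. It remains to treat the case $\m=\Lm(w)=\ell_i^r\cdots$ with $i<j$ and $r<0$. By Lemma \ref{incr}(1),
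\[
\Delta\log\m\sim r\Delta\ell_{i+1}=r\log\bigl((\ell_i\circ f)/\ell_i\bigr),
\]
which is negative and not infinitesimal. So $0<\m\circ f<c\m$ for a real $c<1$. Hence $\Delta\m\asymp\m$, and a multiple of $\m$ serves as $v$.

Suppose now that $A_f\notin\F_k$. Truncate it to $A_0\in\F_k$ and put $u=A_f-A_0$. Then $\Delta u=1-\Delta A_0$ is a nonzero element of $\K_k$. Since $u'\preceq A_f'$, we have $\Delta u\preceq1$. By the claim, $\Delta u\sim\Delta v$ for a nonconstant term $v\in\F_k$. Then $u'\sim v'$, so $\Lt(u)=v$, a contradiction.
\end{proof}

We record a consequence of (T2) and Lemma \ref{basic}(3). Let $\xi\in\K_k$, $0\neq\xi\preceq x\ell_2$, and let $A$ be a primitive of $1/\xi$. Then $A\in\F_k$ and $A\succeq\ell_1/\ell_2$. If also $\xi\succeq x$, then $A\preceq\ell_1$. Thus
\begin{equation}\label{types}
A\text{ is of power or logarithmic type, and of logarithmic type if }\xi\succeq x .
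\end{equation}
This applies to $A_f$ whenever $f$ has exponent $1$. The other exponents are covered by the next lemma.

\begin{lem}\label{strong}
Let $a\in\R\setminus\{0\}$, $A\in\F_k$ and $\xi=1/A'$. Assume one of the following:
\begin{enumerate}
\item[(i)] $A$ is an Abel series of some $f\in\G_k$ of exponent $\alpha=e^a$;
\item[(ii)] $\xi\in x\Lambda_k$ and $\xi\sim ax\ell_1$.
\end{enumerate}
Then $\xi\in x\Lambda_k$, and the flow of $\xi$ is $\varphi^{-1}\circ x^{e^{at}}\circ\varphi$ for some $\varphi\in\G_k$.
\end{lem}

\begin{proof}
Let $V$ be the real span of $1,\ell_2,\dots,\ell_k$. For $w\in V$, let $w_2$ be its coefficient of $\ell_2$, and put $\Phi=\ell_1+w$. We choose $w$ so that $u=aA-\log\Phi$ satisfies $u'\prec(1/\ell_1)'$.

In case (i), write $\log f=\alpha\ell_1+v+o(1)$ with $v\in V$. Then
\[
\Phi\circ f-\alpha\Phi=v+(1-\alpha)w+aw_2+o(1).
\]
The map $w\mapsto(1-\alpha)w+aw_2$ of $V$ is triangular and invertible, so we can make the right side $o(1)$. Then $u\circ f-u\prec1/\ell_1\asymp(1/\ell_1)\circ f-1/\ell_1$, and Lemma \ref{incr}(1) applies.

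In case (ii), write $\xi/x=a\ell_1+v+o(1)$ with $v\in V$. Then
\[
\xi\Phi'-a\Phi=v-aw+aw_2+o(1),
\]
which we can again make $o(1)$. Then $u'=(a\Phi-\xi\Phi')/(\xi\Phi)\prec1/(x\ell_1^2)$.

In both cases we may add a constant to $A$ so that $u\prec1/\ell_1$. Since $u\in\F_k$ is infinitesimal, it lies in $\K_k$. Hence $\Psi=e^{aA}=\Phi e^u=\Phi+o(1)$ lies in $\Lambda_k$, and $\varphi=e^\Psi\in\G_k$. The identity $aA=\ell_2\circ\varphi$ gives the formula for the flow. Finally $x\Psi'=1+O(1/\ell_1)$, so $\xi/x=a\Psi/(x\Psi')=a\Psi+O(1)$ lies in $\Lambda_k$.
\end{proof}

\section{Proof of Theorem A}\label{secA}

\subsection{The precise form of Theorem A}

\begin{thmA}
Let $k\ge1$ and $f\in\G_k\setminus\{x\}$.
\begin{enumerate}
\item $f$ is conjugate in $\G_k$ to exactly one of the following elements $f_0\in\G_k$.
\begin{enumerate}
\item[(a)] $f_0=x^\alpha$, with $\alpha>0$, $\alpha\ne1$.
\item[(b)] $f_0$ has the Abel series $A=\pm x\ell_k^s+\rho\ell_{k+1}$, with $s,\rho\in\R$.
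\item[(c)] $f_0$ has the Abel series
\[
A=\pm\n\,(\ell_1+R)+\rho\ell_{k+1}.
\]
Here $\rho\in\R$, and $R\in\K_k$ is purely infinite, $R\prec\ell_1$, and none of $\ell_2,\dots,\ell_k$ is in the support of $R$. Either $\n\succeq1$ is a monomial in $\ell_1,\dots,\ell_k$, or $\n=1/\ell_i$ with $2\le i\le k$ and $1/(xA')\in\Lambda_k$.
\end{enumerate}
All these parameters occur, and distinct parameters give distinct classes.
\item $f$ and $g\in\G_k\setminus\{x\}$ are conjugate by some $\varphi\in\G_k$ with $\varphi\sim x$ if and only if, for a suitable choice of the additive constants, $A_g-A_f$ lies in $\K_k$ and is $\prec xA_f'$.
\item If $f,g\in\G_k$ are conjugate in some $\G_m$, they are conjugate in $\G_{k+1}$.
\end{enumerate}
\end{thmA}

The series with logarithms in the leading term fall under (a), or under (c) with $\n=1/\ell_i$. Statement (2) concerns the smaller group of changes of variables used in \cite{PRRS,P1,P2}. That normal forms may need infinitely many parameters was already observed in \cite{P1}.

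\subsection{Proof of the precise form of Theorem A}

Statement (2) is \eqref{conj} combined with Proposition \ref{orbit}(1). We prove (1) in three parts. The exponent $\alpha$ is a conjugacy invariant, and so is the type of $A=A_f$ when $\alpha=1$. The residue of $A$ is invariant by Lemma \ref{basic}(1).

\medskip\noindent\textbf{Part 1 ($\alpha\neq1$).} By Proposition \ref{abel} and Lemma \ref{strong}, $f$ is conjugate to $x^\alpha$.

\medskip\noindent\textbf{Part 2 ($A$ of power type).} Write $\Lm(A)=h\,\ell_k^s$, where the monomial $h$ is free of $\ell_k$. Then $h\in\G_k$. For $\varphi\in\G_k$ we have $A\circ\varphi\asymp(h\circ\varphi)\ell_k^s$ with $h\circ\varphi\in\G_k$. So $s$ is invariant, as is the sign of $A$.

Composing with $h^{-1}$ and then with a linear map, we may assume $A\sim\pm x\ell_k^s$. If $\rho$ is the residue of $A$, then $\pm x\ell_k^s+\rho\ell_{k+1}-A$ lies in $\K_k$ and is $\prec A\asymp xA'$. Proposition \ref{orbit}(1) gives the form (b). Conversely, each series $A$ in (b) satisfies $1\prec xA'$. By the same proposition, $A+1=A\circ f_0$ for some $f_0\in\G_k$.

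\medskip\noindent\textbf{Part 3 ($A$ of logarithmic type).} Let $r>0$ be the exponent of $\ell_1$ in $\Lm(A)$, and put $\n=\Lm(A)/\ell_1=\Lm(xA')$. If $\varphi\in\G_k$ has exponent $\beta$, then $A\circ\varphi\sim\beta^rA$. So $\n$ and the sign of $A$ are invariant. After composing with a power of $x$ we may assume $A\sim\pm\n\ell_1$. Exactly the elements of $\G_k^1$ preserve this normalization.

Put $\mathcal V=xA'\Lambda_k^1\subseteq\K_k$. By Proposition \ref{orbit}(2), the orbit of $A$ under $\G_k^1$ is $A+\mathcal V$. Since $f\in\G_k^1$ and $A\circ f=A+1$, we have $\R\subseteq\mathcal V$. So $A+\mathcal V$ is the set of all Abel series of the conjugates of $f$ under $\G_k^1$.

The leading monomials of the nonzero elements of $\mathcal V$ form the set
\[
\mathfrak S=\{\n\ell_2,\dots,\n\ell_k\}\cup\{\m\in\K_k\cap\M:\m\preceq\n\},
\]
and $\mathcal V$ contains every element of $\K_k$ which is $\preceq\n$. Hence $A+\mathcal V$ has exactly one element whose support avoids $\mathfrak S$. To obtain it, subtract successively multiples of $xA'\ell_2,\dots,xA'\ell_k$, and then delete the terms of $\K_k$ which are $\preceq\n$. It is unique because the difference of two such elements lies in $\mathcal V$ and has no monomial in $\mathfrak S$.

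This element has the form (c). It is an Abel series of an element of $\G_k^1$, so the argument above shows that it satisfies $1/(xA')\in\Lambda_k^1$. This forces $\n\succeq1$ or $\n=1/\ell_i$, and the condition is automatic when $\n\succeq1$. Conversely, each series $A$ in (c) is of logarithmic type and satisfies $1\in xA'\Lambda_k^1$. So it is the Abel series of an element of $\G_k^1$, by Proposition \ref{orbit}(2). This proves (1).

\medskip
For (3), let $f\in\G_k\setminus\{x\}$, so that $A_f\in\F_k\subseteq\K_{k+1}$. Consider the normal form of $f$ in $\G_{k+1}$. In case (b) it has $s=\rho=0$, and in case (c) it has $\rho=0$. In every case it therefore also belongs to the list for $\G_m$, for each $m\ge k+1$. Uniqueness in $\G_m$ gives (3).\qed

\subsection{Proof of the Corollary}

At infinity, $f$ becomes $\lambda^{-1}x^\alpha\ell_1^n(1+O(1/\ell_1))\in\G_2$. If $\alpha\ne1$ we are in case (a). Let $\alpha=1$. Conjugating by $x^{|n|}$, we obtain
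\[
g=g_0\,(1+O(1/\ell_1)),\qquad g_0=\mu^{-1}x\ell_1^\kappa .
\]
Let $A$ and $A_0$ be Abel series of $g$ and $g_0$. By Proposition \ref{abel}, $xA'\sim xA_0'\sim\kappa/\ell_2$. Put $\Delta u=u\circ g-u$. Lemma \ref{incr}(2) with $j=1$ gives
\[
\Delta(A_0-A)=A_0\circ g-A_0\circ g_0\preceq xA_0'\log(g/g_0)\preceq\frac1{\ell_1\ell_2}\asymp\Delta\Bigl(\frac1{\ell_2}\Bigr).
\]
By Lemma \ref{incr}(1) we may adjust the constants so that $A_0-A\preceq1/\ell_2\asymp xA'$. Then $A_0-A\in xA'\Lambda_2^1$, and $g$ is conjugate to $g_0$ by Proposition \ref{orbit}(2).

Finally, $A_0\sim\kappa\ell_1/\ell_2$ for every $\mu$. By Part 3, a conjugacy in $\G_k$ between two such normal forms lies in $\G_k^1$. The map $h\mapsto\Lt(h/x)$ is a homomorphism from $\G_k^1$ to an abelian group, so $\mu$ and $\kappa$ are invariant.\qed

\section{Proof of Theorem B}

\emph{The flows lie in $\G_k$.} Let $0\ne\xi\in x\Lambda_k$, and let $A\in\F_k$ be a primitive of $1/\xi$. If $\xi\asymp x\ell_1$, Lemma \ref{strong} applies. Otherwise $\xi\preceq x\ell_2$, and \eqref{types} applies. If $\xi\prec x$, every real $t$ is $\prec xA'$. If $\xi\succeq x$, then $A$ is of logarithmic type and $t=xA'\cdot t\xi/x\in xA'\Lambda_k^1$. In both cases Proposition \ref{orbit} shows that $A+t=A\circ f_t$ with $f_t\in\G_k$.

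\emph{The time-one map is bijective.} A nonzero field $\xi$ has time-one map $f$ exactly when a primitive of $1/\xi$ is an Abel series of $f$, that is, when $\xi=\xi_f$. So it remains to see that $\xi_f\in x\Lambda_k$ for $f\in\G_k\setminus\{x\}$. If $f\sim x$, then $\xi_f\prec x$ by Proposition \ref{abel}. If $\alpha\ne1$, we use Lemma \ref{strong}. In the remaining case, $A_f$ is of logarithmic type by \eqref{types}. Then $1=A_f\circ f-A_f\in xA_f'\Lambda_k^1$ by Proposition \ref{orbit}(2), so $\xi_f\in x\Lambda_k^1$.

\emph{The centralizer.} By \eqref{conj}, $\varphi\in\PP$ commutes with $f$ if and only if $A_f\circ\varphi=A_f+t$ for some real $t$, that is, if and only if $\varphi=f_t$.\qed

\section{Proof of Theorem C}

\subsection{Truncation by level}

Define the \emph{level} of $u\in\T$ by $\lev u=\ex|u|$ if $u\succ1$, by $\lev u=\ex(1/|u|)$ if $0\neq u\prec1$, and by $\lev u=-\infty$ if $u\asymp1$. It depends only on $\Lm(u)$, and
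\begin{equation}\label{level}
\lev(u\circ g)=\lev u+\ex(g)\quad(g\in\PP),\qquad\qquad\lev(e^L)=\lev L+1\quad(L\succ1).
\end{equation}
Since $\ex$ is nondecreasing and $\ex(x^2)=0$, the set $\M_n=\{\m\in\M:\lev\m\le n\}$ is a convex subgroup of $\M$.

Let $\T_n$ be the subfield of series supported in $\M_n$. Let $\oo_n$ be the set of series which are $\prec$ every element of $\M_n$; these are $0$ and the infinitesimals of level $>n$. Let $\pi_n\colon\T\to\T_n$ delete the terms outside $\M_n$. If $\lev u\le n$, then $u\in\pi_nu+\oo_n$. Also $\T_n\oo_n\subseteq\oo_n$, and $\mathcal I=\T_1\cap\oo_0$.

By \eqref{level} and convexity, for $L$ purely infinite we have $e^L\in\M_n$ if and only if $L\in\T_{n-1}$. The Taylor series of $\log$ and $\exp$ then show that $\T_n$ contains the logarithms of its positive elements, and the exponentials of its elements of level $\le n-1$. Writing $u=(\pi_nu)(1+\eta)$, respectively $u=\pi_nu+\eta$, with $\eta\in\oo_n$, we deduce
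\begin{equation}\label{logexp}
\pi_n\log u=\log\pi_nu\quad(u>0,\ \lev u\le n),\qquad\pi_ne^u=e^{\pi_nu}\quad(\lev u\le n-1).
\end{equation}

\begin{prop}\label{hom}
For $n\ge0$, the map $\pi_n$ is an endomorphism of the group $\PP_0$.
\end{prop}

\begin{proof}
Let $g\in\PP_0$. Then $\pi_ng\sim g$, so $\pi_ng\in\PP_0$. We claim that
\begin{equation}\label{key}
\pi_n(u\circ g)=u\circ\pi_ng\qquad\text{for all }u\in\T_n .
\end{equation}
Both sides commute with infinite sums in $u$. So \eqref{key} holds for $u$ as soon as it holds for the monomials of $u$. We prove it for the monomials in $\M_n\cap\M^{(h)}$ by induction on $h$, using (T1).

For $u=\ell_m$, it follows by applying the first identity of \eqref{logexp} $m$ times. Next let $u=e^L\in\M_n$, with $L\neq0$ supported in $\M^{(h)}$. Then $L\in\T_{n-1}$, so \eqref{key} holds for $L$ by induction. Moreover $\lev(L\circ g)\le n-1$. By the second identity of \eqref{logexp},
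\[
\pi_n(u\circ g)=e^{\pi_n(L\circ g)}=e^{L\circ\pi_ng}=u\circ\pi_ng .
\]
This proves \eqref{key}.

Now let $f\in\PP_0$. Then $f-\pi_nf\in\oo_n$, and $\oo_n\circ g\subseteq\oo_n$ by \eqref{level}. Therefore $\pi_n(f\circ g)=\pi_n((\pi_nf)\circ g)=\pi_nf\circ\pi_ng$.
\end{proof}

Consider the automorphism $\sigma(g)=\log\circ\,g\circ\exp$ of $\PP_0$. Right composition with $\exp$ maps $\M_n$ onto $\M_{n+1}$. Together with \eqref{logexp}, this gives $\pi_{n+1}\sigma=\sigma\pi_n$ on $\PP_0$ for $n\ge0$. Hence the endomorphisms
\[
\tau_n=\sigma^n\pi_0\sigma^{-n},\qquad n\in\Z,
\]
of $\PP_0$ coincide with $\pi_n$ for $n\ge0$. Conjugating by a large power of $\sigma$, we see that $\tau_m\tau_n=\tau_{\min(m,n)}$ for all $m,n$.

Let $H_n$ be the image of $\tau_n$ and $N_n$ its kernel. The subgroups $H_n$ increase with $n$, the subgroups $N_n$ decrease, and
\[
N_n\cap H_n=\{x\},\qquad\sigma(H_n)=H_{n+1},\qquad\sigma(N_n)=N_{n+1}.
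\]
For $n\ge0$ we have $H_n=\PP_0\cap\T_n$ and $N_n=x+\oo_n$.

\begin{lem}\label{exhaust}
$\bigcup_nH_n=\bigcup_nN_n=\PP_0$.
\end{lem}

\begin{proof}
For the $H_n$, this is the last assertion of (T1). Let $g\in\PP_0$. By (T5), $\sigma^mg=x(1+\varepsilon)$ with $\varepsilon\prec1$ for some $m$. Then $\sigma^{m+1}g=x+\log(1+\varepsilon\circ\exp)=x+\eta$ with $\eta\prec1$. Next,
\[
\sigma^{m+2}g=x+\log\bigl(1+e^{-x}(\eta\circ\exp)\bigr)\in x+\oo_0 .
\]
So $g\in N_{-m-2}$.
\end{proof}

\subsection{A cross-section for conjugation by $\PP_0$}

For $p\ge1$ put $W_p=N_0\cap H_p$.

\begin{prop}\label{section}
Let $\ex(f)=p\ge1$. There is a unique $h\in\PP_0$ such that $h^{-1}\circ f\circ h\in\exp_p\circ W_p$.
\end{prop}

\begin{proof}
Write $f=\exp_p\circ g$ with $g\in\PP_0$. Conjugating $f$ by $h\in\PP_0$ replaces $g$ by
\[
g^h=\sigma^p(h)^{-1}\circ g\circ h .
\]

\emph{Existence.} Suppose $g\in N_a$ with $a<0$, and take $h=(\tau_0g)^{-1}$. Then $h\in N_a$ and $g\circ h\in N_0$, so $g^h\in N_{\min(0,a+p)}$. By Lemma \ref{exhaust}, finitely many such steps bring $g$ into $N_0$.

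Suppose next that $g\in N_0\cap H_b$ with $b>p$. The series $g\circ(\tau_pg)^{-1}$ lies in $N_p\cap H_b$. So it equals $\sigma^p(h)$ for some $h\in N_0\cap H_{b-p}$. Then
\[
g^h=\tau_pg\circ h\in N_0\cap H_{\max(p,b-p)}.
\]
Finitely many such steps bring $g$ into $W_p$.

\emph{Uniqueness.} It suffices to show that $h=x$ whenever $g$ and $g^h$ both lie in $W_p$. We have
\[
g\circ h=\sigma^p(h)\circ g^h .
\]
If $h\in N_a$ with $a<0$, then $\sigma^p(h)\in N_{a+p}$, and this identity gives $h\in N_{\min(0,a+p)}$. Iterating, we get $h\in N_0$. If $h\in H_b$ with $b>0$, the identity gives $\sigma^p(h)\in H_{\max(p,b)}$, so $h\in H_{\max(0,b-p)}$. Iterating, we get $h\in H_0$. Thus $h\in N_0\cap H_0=\{x\}$.
\end{proof}

\begin{lem}\label{words}
The map $(E_1,\dots,E_p)\mapsto E_1\circ\cdots\circ E_p$ is a bijection from $\mathcal E^p$ onto $\exp_p\circ W_p$.
\end{lem}

\begin{proof}
We have $W_1=x+\mathcal I$. The map $\varepsilon\mapsto e^\varepsilon-1$ is a bijection of $\mathcal I$, so $\exp\circ W_1=\mathcal E$.

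Let $p\ge2$. Each $g\in W_p$ factors uniquely as $g=g_1\circ g_2$ with $g_1\in N_{p-1}\cap H_p$ and $g_2\in W_{p-1}$; necessarily $g_2=\tau_{p-1}g$. Conversely, all such products lie in $W_p$. Now $N_{p-1}\cap H_p=\sigma^{p-1}(W_1)$, and for $q\in W_1$,
\[
\exp_p\circ\,\sigma^{p-1}(q)\circ g_2=(\exp\circ q)\circ(\exp_{p-1}\circ g_2).
\]
The lemma follows by induction on $p$.
\end{proof}

\subsection{End of the proof}

Statement (1) follows from Proposition \ref{section} and Lemma \ref{words}.

Let $w=E_1\circ\cdots\circ E_p$. For an integer $m=qp+i$ with $0\le i<p$, put $u_m=w^{\circ q}\circ E_1\circ\cdots\circ E_i$. Then $\ex(u_m)=m$, and
\[
w_m:=u_m^{-1}\circ w\circ u_m=E_{i+1}\circ\cdots\circ E_p\circ E_1\circ\cdots\circ E_i .
\]
So cyclic permutations give conjugate series.

Conversely, suppose that $\varphi\in\PP$ conjugates $w$ to a composition $\widetilde w$ of letters, necessarily $p$ in number. Put $m=\ex(\varphi)$. Then $u_m^{-1}\circ\varphi\in\PP_0$ conjugates $w_m$ to $\widetilde w$. By Proposition \ref{section}, $\varphi=u_m$ and $\widetilde w=w_m$. By Lemma \ref{words}, the two words agree letter by letter. This proves (2).

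Taking $\widetilde w=w$, we see that the centralizer of $w$ consists of the $u_m$ for which rotation by $m$ fixes the word, that is, for which $d$ divides $m$. These are the powers of $u_d=E_1\circ\cdots\circ E_d$. A root of $w$ commutes with $w=u_d^{\circ p/d}$, so (3) follows.\qed

\section{Examples}

\begin{example}
For $b\in\R$, the series $e^x+b=e^x(1+be^{-x})$ is a letter. So these series are pairwise non-conjugate in $\PP$, although they are all conjugate in the group of \cite{B2}. For $a>1$, conjugation by $e^x/\log a$ turns $a^x$ into $e^x+\log\log a$. Hence $a^x$ and $b^x$ are conjugate by a transseries only if $a=b$.
\end{example}

\begin{example}
The series $e^{e^x}+1$ is the word $(e^x+1,\,e^x)$, whose least period is $2$. It has no compositional square root in $\PP$, and it commutes only with its own iterates.
\end{example}

\begin{example}[Finite type is not preserved]\label{finite}
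Let $\alpha>1$ be transcendental and $f=x^\alpha(1+1/x)$. Suppose that $\varphi\asymp x$ satisfies $\varphi\circ f=x^\alpha\circ\varphi$. Comparing leading terms gives $\varphi\sim x$. So $u=\log(\varphi/x)$ is infinitesimal, and $\alpha u-u\circ f=\log(1+1/x)$. By (T4), this equation has at most one infinitesimal solution. Hence
\[
u=\sum_{n\ge0}\alpha^{-n-1}\log\bigl(1+1/f^{\circ n}\bigr).
\]
The $n$-th summand has leading monomial $x^{-\alpha^n}$, and its exponents lie in $\Z+\Z\alpha+\cdots+\Z\alpha^n$. Therefore every $x^{-\alpha^n}$ occurs in $u$. The exponents of $\varphi$, and so those of $\varphi^{-1}$, lie in no finitely generated subgroup of $\R$.

At the origin, $f$ is the finite type series $z^\alpha/(1+z)$. So the finite type clause of \cite[Theorem A]{MRRZ} does not hold in the strongly hyperbolic case, whose proof is left to the reader there.
\end{example}

\end{document}
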